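\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\bF}{\mathbf F}
\newcommand{\bX}{\mathbf X}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\restr}{\mathord{\upharpoonright}}

\title{\sc Absolute Endomorphism Rings Beyond the First $\omega$-Erd\H{o}s Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
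G\"obel and Shelah constructed free $R$-modules of rank $\lambda$ with countably many distinguished submodules whose endomorphism ring is $R$ in every generic extension. They assume that both $\lambda$ and the size of the commutative ring $R$ are below the first $\omega$-Erd\H{o}s cardinal. We extend their theorem past both bounds. For all $R$ and all infinite $\lambda$ we construct a module whose endomorphism ring remains $R$ under every cofinality preserving forcing and every proper forcing. It also remains $R$ under every cardinal preserving forcing, unless $\lambda$ is itself $\omega$-Erd\H{o}s; under a rank-into-rank hypothesis this exception is necessary. In particular there are arbitrarily large abelian groups which no cardinal preserving forcing can decompose. For absoluteness under all forcings, the exact bound is the first $\omega$-Erd\H{o}s cardinal above the least size of a non-zero ideal. We prove this for domains and noetherian rings. In ranks $\lambda\ge|R|$ we prove it for reduced rings and, assuming GCH, for all commutative rings.
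\end{abstract}

\section{Introduction}

To show that a module has few endomorphisms one must exclude all unwanted maps, and forcing creates new maps. The usual constructions of arbitrarily large rigid modules, beginning with Shelah \cite{S74}, exclude them by stationary sets or prediction principles. Such arguments need not survive in a generic extension, see Nadel \cite{Nad}. A stationary set can even be destroyed without changing any cofinality.

G\"obel and Shelah \cite{GS} gave a construction which does survive. They work with \emph{$R_\omega$-modules} $\bX=(X,X_n:n<\omega)$, where the $X_n$ are submodules of the $R$-module $X$ and homomorphisms must respect them. One calls $\bX$ \emph{free} if all $X$, $X_n$ and $X/X_n$ are free. We say that $\bX$ is \emph{rigid} in an extension if $\End\bX=R$ holds there, and \emph{absolutely rigid} if it is rigid in every generic extension. By encoding the trees of Shelah \cite{S82}, they obtain an absolutely rigid free $R_\omega$-module of rank $\lambda$ whenever $|R|$ and $\lambda$ are below the first $\omega$-Erd\H{o}s cardinal $\kappa(\omega)$. Fuchs and G\"obel \cite{FG} reduced the number of submodules to a finite one and gave further applications, and G\"obel and Prze\'zdziecki \cite{GP} obtained a functorial version. These results also stay below $\kappa(\omega)$. For abelian groups this is forced by Eklof and Shelah \cite{ES}, who showed that no torsion-free group of size $\ge\kappa(\omega)$ is absolutely rigid.

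Two questions remain. How much absoluteness is possible in larger ranks? And what is the correct bound when the ring is large? We treat both with one free $R_\omega$-module $\bF$, defined for every commutative ring $R\ne0$ and every infinite rank $\lambda$.

Theorem \ref{main} shows that an extension can add an endomorphism to $\bF$ only by damaging an $\omega$-Erd\H{o}s cardinal $\delta\le\lambda$. For instance, if $\delta<\lambda$, then $\delta^+$ must be collapsed. For $\lambda<\kappa(\omega)$ there is no such $\delta$, and we recover the theorem of \cite{GS} without a restriction on $R$. For every $\lambda$, the module stays rigid under all cofinality preserving forcings and all proper forcings. If $\lambda$ is not $\omega$-Erd\H{o}s, it stays rigid under all cardinal preserving forcings. By Theorem \ref{nonscalar} the last hypothesis cannot be omitted if there is an I2-embedding, and it is not enough to require that no reals are added.

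For the second question let $\mu(R)$ be the least size of a non-zero ideal of $R$, and let $\kappa(R)$ be the first $\omega$-Erd\H{o}s cardinal above $\mu(R)$, or $\infty$ if there is none. Corollary \ref{exact} says that
\[
\text{an absolutely rigid free $R_\omega$-module of rank $\lambda$ exists}\iff\lambda<\kappa(R).
\]
This holds for all $\lambda$ if $R$ is a domain or noetherian. For $\lambda\ge|R|$ it holds for all reduced rings, and under a weak form of GCH for all commutative rings. We do not know whether this use of cardinal arithmetic can be avoided. The condition $\lambda\ge|R|$ cannot be dropped, see Example \ref{gap}. In the last section both results are transferred to ordinary modules, in particular to abelian groups.

We do not use the trees of \cite{S82}. The basis of $\bF$ is indexed by a model of a fragment of set theory, and the matrix of an endomorphism assigns weights to finite elementary maps of this model. Known arguments about elementary embeddings can then be adapted, with some care because weights may cancel. We use Silver's argument \cite{Si} that critical sequences are homogeneous, applied to a least counterexample as in Wilson \cite{W}. We also use the fixed points of countable cofinality of Vop\v{e}nka, Pultr and Hedrl\'{\i}n \cite{VPH}. The coding of operators by their graphs is classical, see Brenner \cite{B} and Corner \cite{C}.

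\section{Self-embeddings and the $\omega$-Erd\H{o}s cardinals}

Throughout, $R$ is a commutative ring with $1\ne0$, $\lambda$ is an infinite cardinal and $W$ is a set generic extension of the universe $V$. All rings and modules belong to $V$. Cardinalities, successors and large cardinal properties refer to $V$ unless we say otherwise.

Following Baumgartner \cite{Ba}, an infinite cardinal $\delta$ is \emph{$\omega$-Erd\H{o}s} if the following holds. Given a club $C\subseteq\delta$ and a function $c$ on the non-empty finite subsets of $C$ with $c(x)<\min x$, there is an infinite subset of $C$ on which $c(x)$ depends only on $|x|$. Such a $\delta$ is strongly inaccessible and satisfies $\delta\to(\omega)^{<\omega}_\nu$ for all $\nu<\delta$. For $\nu\ge2$, the least $\kappa$ with $\kappa\to(\omega)^{<\omega}_\nu$ is the first $\omega$-Erd\H{o}s cardinal above $\nu$; see \cite[Section 1]{W} for these facts. Thus $\kappa(R)=\kappa(\omega)$ whenever $|R|<\kappa(\omega)$.

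An \emph{I2-embedding} is an elementary embedding $k:V\to M$ into an inner model, with critical point $\lambda$, such that $V_\eta\subseteq M$ for $\eta=\sup_nk^n(\lambda)$. It may be taken to be given by an extender. Then the direct limit of its finite iterates is well-founded \cite[Section 3]{AD}. Since $\lambda$ is measurable, Prikry forcing gives it cofinality $\omega$ and preserves all cardinals \cite[Chapter 21]{J}.

We first describe the limits of what can be constructed.

\begin{theorem}\label{nonscalar}
Let $\lambda\ge\kappa(R)$.
\begin{enumerate}
\item There is an extension $W$ without new reals in which no free $R_\omega$-module of rank $\lambda$ from $V$ is rigid.
\item If $\lambda$ is the critical point of an I2-embedding, then no such module is rigid in the Prikry extension at $\lambda$.
\end{enumerate}
If $|R|<\kappa(R)$, both statements also hold for all $R$-modules of size $\lambda$.
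\end{theorem}

Part (i) refines \cite[Theorem 4]{ES}. We use indiscernibles, as suggested by Schimmerling in \cite{ES}; a bound depending on $|R|$ appears in \cite[Fact 5.3]{PS}. Part (ii) follows Martin's use of iterability \cite{M}; compare the construction of exacting cardinals in \cite{ABGL}. We need a standard variant of Namba forcing \cite{Nam}.

\begin{lemma}\label{namba}
Let $\nu=2^{\aleph_0}<\lambda$ and $X=[\lambda]^{\le\nu}$. In some extension without new reals, $\lambda$ is the union of countably many members of $X$.
\end{lemma}

\begin{proof}
A node $t$ of a tree $T\subseteq{}^{\omega>}X$ \emph{splits} if $\{x:t^\frown x\in T\}$ is cofinal in $(X,\subseteq)$. Force with the non-empty trees in which every node has a splitting extension. By density the entries of the generic branch cover $\lambda$.

Let $T$ force $\dot y\in{}^\omega2$. We define a tree $S\subseteq{}^{\omega>}X$ and conditions $T_s$ ($s\in S$), starting with $T_\emptyset=T$. Choose a splitting node $t_s$ of $T_s$. Whenever $t_s{}^\frown x\in T_s$, put $s^\frown x$ into $S$ and choose $T_{s^\frown x}\subseteq T_s$ which decides $\dot y(|s|)$ and whose nodes are all comparable with $t_s{}^\frown x$.

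For $y\in{}^\omega2$ consider the following game on $S$. At the node $s$, player I names $z\in X$ and player II moves to some $s^\frown x\in S$ with $z\subseteq x$. Player II wins if all decisions agree with $y$. This game is closed, hence determined. Suppose I had a winning strategy for every $y$. Then II could play against all of them at once by covering the union of their $\nu$ moves. The resulting branch decides some $y$, and the strategy for this $y$ loses. So II has a winning strategy for some $y$. The nodes reached by it form a subtree $S'$ in which every node splits. The $t_s$ with $s\in S'$ generate a condition below $T$ which forces $\dot y=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonscalar}]
Let $\fB\in V$ be a relational structure with universe $B$ of size $\lambda$ and fewer than $\kappa(R)$ relations. Let $(x_\xi)_{\xi<\lambda}\in V$ be a sequence of distinct elements of $B$. In both cases we will show:
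\begin{equation}\label{emb}
\text{$W$ contains an embedding $j:\fB\to\fB$ with $j(x_\xi)=x_\eta$ for some $\xi<\eta$.}
\end{equation}
This suffices. If $\bX$ is free with basis $(e_\xi)_{\xi<\lambda}$, choose $r\ne0$ with $|Rr|=\mu(R)$. Apply \eqref{emb} to the $R/\Ann r$-module $rX$, with the predicates $rX_n$ and with $x_\xi=re_\xi$. Then $x\mapsto j(rx)$ is a non-scalar endomorphism of $\bX$. For the last assertion apply \eqref{emb} to the module itself, choosing $x_\eta\notin\bigcup_{\xi<\eta}Rx_\xi$.

(i) Take $\nu$ and $W$ from Lemma \ref{namba}. Let $P\in V$ consist of the pairs $(s,t)$ of equally long finite sequences from ${}^\nu B$ such that $s_i(\zeta)\mapsto t_i(\zeta)$ is a partial embedding. By transfinite recursion delete $(s,t)$ as soon as there is $a\in{}^\nu B$ such that no pair $(s^\frown a,t^\frown b)$ is left.

Expand a sufficiently large $(H_\chi,\in)$ by a well-ordering and by constants for $\fB$, for $(x_\xi)_{\xi<\lambda}$ and for the atomic type of each finite sequence from ${}^\nu B$. The language has size $<\kappa(R)$, so there are indiscernibles $\xi_0<\xi_1<\dots$ below $\kappa(R)$. Let $N$ be their Skolem hull and $h:N\to N$ the elementary map with $h(\xi_n)=\xi_{n+1}$. Then $(s,h(s))\in P$ for all finite sequences $s\in N$ from ${}^\nu B$.

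None of these pairs is deleted. Otherwise take one which is deleted at the earliest stage. Its witness $a$ can be chosen in $N$, and $(s^\frown a,h(s^\frown a))$ was deleted earlier, a contradiction. In $W$, the set $B$ is covered by the ranges of countably many functions $\nu\to B$ from $V$. Start with the pair of constant functions with values $x_{\xi_0}$ and $x_{\xi_1}$, and extend it through undeleted pairs to these functions one by one. This gives \eqref{emb}.

(ii) We may assume that $B=\lambda$, that the language belongs to $V_\lambda$, and that the relations include $<$ and the graph of $\xi\mapsto x_\xi$. Then any embedding other than the identity satisfies \eqref{emb}.

Let $T\in V$ be the set of non-identity embeddings $e:\fB\restr\beta\to\fB$ with $\beta<\lambda$. Recursively delete $e$ as soon as the domains of its remaining extensions are all smaller than some $b(e)<\lambda$. If some $e$ is never deleted, then $\cf^W\lambda=\omega$ yields a chain in $T$ whose union is as required. Otherwise the relation
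\[
e'\prec e\iff e\subseteq e'\text{ and }\dom e'\ge b(e)
\]
on $T$ is well-founded.

Let $k$ be the I2-embedding, and write $\lambda_n,\fB_n,T_n,b_n,\prec_n$ for the images of these objects under $k^n$. They increase with $n$, and $k^n(V_\lambda)=V_{\lambda_n}$. For $n\ge1$ the map $e_n=k\restr\lambda_n$ is a non-identity embedding of $\fB_n=\fB_{n+1}\restr\lambda_n$ into $\fB_{n+1}$. So $e_n\in T_{n+1}$ and $b_{n+1}(e_n)<\lambda_{n+1}$, whence $e_{n+1}\prec_{n+2}e_n$. In the iteration of $k$ we have $k_{0n}=k^n$, and $k_{n\omega}$ has critical point $\lambda_n$. Hence $k_{0\omega}(\prec)$ contains every $\prec_n$ and is ill-founded. This contradicts the well-foundedness of the direct limit.
\end{proof}

\section{The main construction}

Choose a regular cardinal $\theta$ so large that $H_\theta$ contains $R$, $\lambda$ and their finitely iterated power sets. Let
\[
\fH=(H_\theta,\in,\lhd,R,\lambda),
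\]
where $\lhd$ is a well-ordering, and $\lambda$ and the ring $R$ are constants. The words \emph{definable}, \emph{elementary} and \emph{least} refer to this fixed structure, also when we work in $W$.

Let $A$ be the set of elements definable from ordinals below $\lambda$. It is an elementary submodel of size $\lambda$. If $x\in A$ and $|x|\le\lambda$, then $x\subseteq A$. On the free module $E=\bigoplus_{a\in A}Re_a$ we define countably many operators, written on the right.
\begin{enumerate}
\item For every partial function $h$ definable without parameters, let $e_aT_h=e_{h(a)}$ if $a\in\dom h$, and $e_aT_h=0$ otherwise.
\item Let $e_aT_*=ce_a$ if $a$ is a finite sequence with last entry $c\in R$, and $e_aT_*=0$ otherwise.
\end{enumerate}
Let $\bF$ be the module $F=E\oplus E$, with $0\oplus E$ and the graphs of all these operators as distinguished submodules. Each of them, and each quotient by one of them, is isomorphic to $E$. So $\bF$ is a free $R_\omega$-module of rank $\lambda$.

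An $\omega$-Erd\H{o}s cardinal $\delta\le\lambda$ is \emph{protected} in $W$ if one of the following holds.
\begin{enumerate}
\item[(P1)] For every $\Phi:{}^{\omega>}\delta\to\delta$ in $W$ there is $\eta:\omega\to\delta$ in $V$ such that $\Phi(\eta\restr n)<\sup\eta$ for all $n$.
\item[(P2)] $\delta<\lambda$, and $\delta^+$ is still a cardinal in $W$.
\end{enumerate}

\begin{theorem}\label{main}
Let $R\ne0$ be any commutative ring and $\lambda$ any infinite cardinal. Then $\End\bF=R$ holds in every generic extension $W$ in which all $\omega$-Erd\H{o}s cardinals $\delta\le\lambda$ are protected. This includes the following cases.
\begin{enumerate}
\item $\lambda<\kappa(\omega)$, and $W$ is arbitrary.
\item $\lambda$ is arbitrary, and the forcing preserves cofinalities or is proper.
\item $\lambda$ is not $\omega$-Erd\H{o}s, and the forcing preserves cardinals.
\end{enumerate}
More generally, for every $R$-module $K$, every homomorphism $\bF\to K\otimes\bF$ in such a $W$ is scalar, that is, of the form $x\mapsto c\otimes x$ with $c\in K$.
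\end{theorem}

For the moment let $W$ be any extension, and fix a homomorphism $\varphi:\bF\to K\otimes\bF$ in $W$. The operators $T_h$ include $0$ and the identity. Hence $\varphi=\psi\oplus\psi$, where $\psi:E\to K\otimes E$ commutes with all our operators. Write
\[
e_a\psi=\sum_{b\in A}m(a,b)\otimes e_b.
\]
Take for $h$ the identity on a definable set. This shows that $m(a,b)\ne0$ only if $a$ and $b$ satisfy the same formulas. For general $h$ and $a\in\dom h$ we get
\begin{equation}\label{push}
m(h(a),c)=\sum_{h(b)=c}m(a,b).
\end{equation}

For a finite set $f=\{(a_i,b_i):i<n\}\subseteq A\times A$ define the \emph{weight}
\[
m(f)=m(\langle a_i:i<n\rangle,\langle b_i:i<n\rangle).
\]
By \eqref{push} it does not change when pairs are permuted or repeated, and $m(\{(a,b)\})=m(a,b)$. Call $f$ \emph{live} if $m(f)\ne0$, and put $f[a\mapsto b]=f\cup\{(a,b)\}$. We have four rules.
\begin{enumerate}
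\item[(M1)] Every live $f$ is an elementary map. Only finitely many live maps have a given domain.
\item[(M2)] $m(f)=\sum_bm(f[a\mapsto b])$ for all $f$ and all $a\in A$.
\item[(M3)] If $f$ is elementary and $a$ is definable from $\dom f$, then the unique elementary extension of $f$ to $a$ has the same weight as $f$.
\item[(M4)] $(c-f(c))\,m(f)=0$ for every live $f$ and every $c\in R\cap\dom f$.
\end{enumerate}
Here (M2) is \eqref{push} for the function which deletes the last entry of a sequence, and (M3) follows from (M1) and (M2). Rule (M4) comes from $T_*$, with $c$ listed last.

In view of (M3) we evaluate a live map at all elements definable from its domain. The \emph{live images} of $a$ over $f$ are the $b$ for which $f[a\mapsto b]$ is live. There are finitely many, and at least one if $f$ is live.

Restrictions of live maps need not be live. The following formula takes the place of restriction. Suppose that $p,q$ are maps with $p(g(a))=q(g(a'))$ for all live $g\supseteq f$ defined at $a$ and $a'$. Then for every $t$
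\begin{equation}\label{proj}
\sum_{p(b)=t}m(f[a\mapsto b])=\sum_{q(b')=t}m(f[a'\mapsto b']).
\end{equation}
Indeed, (M2) expands both sides into the same finite sum of weights $m(f[a\mapsto b][a'\mapsto b'])$.

\begin{lemma}\label{erdos}
No live map decreases an ordinal. If $\varphi$ is not scalar, then there are an $\omega$-Erd\H{o}s cardinal $\delta\le\lambda$, a live map $f$ with $f(\delta)=\delta$, and $\alpha\in\delta\cap\dom f$ such that
\begin{equation}\label{moves}
g(\beta)>\beta\quad\text{whenever $g\supseteq f$ is live and defined at $\beta$, and $\alpha\le\beta<\delta$.}
\end{equation}
\end{lemma}

\begin{proof}
By (M2), any live map begins an increasing $\omega$-chain of live maps in $W$ whose union is an elementary map $j:N\to N$, where $N\subseteq A$ is a countable elementary submodel. If $j(\beta)<\beta$, the ordinals $j^n(\beta)$ would decrease forever. This proves the first assertion.

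If all live maps are identities, then $e_a\psi=m(\emptyset)\otimes e_a$ by (M2), and $\varphi$ is scalar. Otherwise some live map moves an element of $A$. Extend it to ordinals below $\lambda$ which define this element. The extension moves one of them and fixes $\lambda$. So there is a least ordinal $\delta\le\lambda$ such that some live $f$ fixes $\delta$ and moves some $\alpha<\delta$. Minimality gives \eqref{moves}.

Since ordinals $\le\omega$ are definable, $\delta>\omega$. If $\cf\delta<\delta$, let $e:\cf\delta\to\delta$ be the least cofinal map and choose $\xi$ with $e(\xi)\ge\alpha$. A live extension of $f$ to $\xi$ fixes $\cf\delta$. By minimality it fixes $\xi$, hence also $e(\xi)$, contrary to \eqref{moves}. So $\delta$ is a regular cardinal.

Suppose that $\delta$ is not $\omega$-Erd\H{o}s, and let $(C,c)$ be the least counterexample. Extend $f$ to $j:N\to N$ as above; then $j$ fixes $C$ and $c$. Let $\kappa_0$ be the least ordinal of $N$ moved by $j$, and let $\kappa_n=j^n(\kappa_0)<\delta$. If $\kappa_0\notin C$, then $j$ fixes $\sup(C\cap\kappa_0)<\kappa_0$, hence also the first element of $C$ above $\kappa_0$. This contradicts the minimality of $\delta$. So $Z=\{\kappa_n:n<\omega\}\subseteq C$.

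Let $x\subseteq N\cap C\cap\kappa_0$ and $\emptyset\ne y\subseteq Z$ be finite. Then $c(x\cup y)<\kappa_0$. This is clear if $x\ne\emptyset$. If $x=\emptyset$, write $y=j^n(y')$ with $\min y'=\kappa_0$; then $c(y)=j^n(c(y'))=c(y')$. Therefore
\[
c(x\cup y)=j(c(x\cup y))=c(x\cup j(y)).
\]
Since $N$ is an elementary submodel, the outer equality holds for all finite $x\subseteq C\cap\kappa_0$. Applying $j^n$ gives $c(x\cup j^n(y))=c(x\cup j^{n+1}(y))$ for all finite $x\subseteq C\cap\kappa_n$. So if a finite subset of $Z$ omits $\kappa_n$, its part above $\kappa_n$ can be shifted down one step without changing the colour. Thus $Z$ is homogeneous. The tree of finite increasing homogeneous sequences is ill-founded in $W$, hence in $V$. This contradicts the choice of $(C,c)$.
\end{proof}

Assume now that $\varphi$ is not scalar, and fix $\delta$, $f$ and $\alpha$ as in Lemma \ref{erdos}. In the next two proofs live images are taken over $f$.

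\begin{lemma}\label{notP1}
Condition {\rm(P1)} fails for $\delta$.
\end{lemma}

\begin{proof}
For $s\in{}^{\omega>}\delta$ let $\Phi(s)<\delta$ be the maximum of $\alpha$ and all entries of live images of $s$. Suppose that $\eta$ is as in (P1), and put $\gamma=\sup\eta$. Then $\alpha<\gamma<\delta$, and $\eta\in A$ because $|{}^\omega\delta|=\delta\le\lambda$.

Let $\eta_1,\dots,\eta_k$ be the live images of $\eta$. For large $n$ their restrictions to $n$ are distinct. By \eqref{proj}, $\eta_1\restr n$ is then a live image of $\eta\restr n$, so its entries are below $\gamma$. Hence the live map $f[\eta\mapsto\eta_1]$ sends $\gamma$ to $\sup\eta_1\le\gamma$, contrary to \eqref{moves}.
\end{proof}

\begin{lemma}\label{notP2}
If $\delta<\lambda$, then $\delta^+$ is not a cardinal in $W$.
\end{lemma}

\begin{proof}
For $z\subseteq\delta$ and $\xi<\delta$ let $(z)_\xi=\{\zeta:\langle\xi,\zeta\rangle\in z\}$ be the $\xi$-th column of $z$ under G\"odel's pairing function. Put $(z)_{-1}=z$. There is a sequence $(y_\gamma)_{\gamma<\delta^+}$ of distinct subsets of $\delta$ in which each term has all earlier terms among its columns: at each step place the earlier terms in columns $\xi\ge1$, and use column $0$ to obtain a new set. Take the least such sequence. It is definable from $\delta$, and its terms lie in $A$ since $\delta^+\le\lambda$.

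Every live image of $y_\gamma$ is some $y_{\gamma'}$ with $\gamma'\ge\gamma$. Working in $W$, choose a live image $z_\gamma$ of $y_\gamma$, and choose $\xi_\gamma\in\delta\cup\{-1\}$ with
\[
y_\gamma=(z_\gamma)_{\xi_\gamma}.
\]
Choose also a cardinal $\beta_\gamma<\delta$ of $V$, above $\alpha$ and $\xi_\gamma$, such that the live images of $y_\gamma$ have distinct intersections with $\beta_\gamma$. The quadruples
\[
(\beta_\gamma,\ \xi_\gamma,\ y_\gamma\cap\beta_\gamma,\ z_\gamma\cap\beta_\gamma)
\]
lie in a set from $V$ of size $\delta$. So it suffices to show that the quadruple determines $\gamma$.

Suppose that $\gamma$ and $\gamma'$ have the same quadruple, with first entry $\beta$. We show $y_\gamma\cap\nu=y_{\gamma'}\cap\nu$ by induction on the cardinals $\nu$ of $V$ with $\beta\le\nu\le\delta$. The initial case and the limit case are clear.

Assume the equality for some $\nu<\delta$, and put $a=(\nu,y_\gamma\cap\nu)$. If $g\supseteq f$ is live and defined at $a$ and $y_\gamma$, then $g(a)=(\nu',w)$ with $w=g(y_\gamma)\cap\nu'$. Here $\nu'$ is a cardinal of $V$, so $\nu'\ge\nu^+$ by \eqref{moves}. Therefore \eqref{proj} gives, for every $t\subseteq\nu^+$,
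\[
\sum_{z\cap\nu^+=t}m(f[y_\gamma\mapsto z])=\sum_{(\nu',w):\ w\cap\nu^+=t}m(f[a\mapsto(\nu',w)]).
\]
The left side has at most one non-zero term. So it is non-zero exactly when $t$ is the trace on $\nu^+$ of a live image of $y_\gamma$. The right side is the same for $\gamma$ and $\gamma'$. Hence some live image of $y_{\gamma'}$ agrees with $z_\gamma$ below $\nu^+$. It agrees with $z_{\gamma'}$ below $\beta$, so it is $z_{\gamma'}$. As $\nu^+$ is closed under pairing, taking the $\xi_\gamma$-th column gives $y_\gamma\cap\nu^+=y_{\gamma'}\cap\nu^+$. This completes the induction, and $\gamma=\gamma'$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{erdos}, \ref{notP1} and \ref{notP2}, a non-scalar homomorphism produces an $\omega$-Erd\H{o}s cardinal $\delta\le\lambda$ which is not protected. It remains to check the three cases. In (i) there is no such $\delta$, and in (iii) every such $\delta$ satisfies (P2).

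In (ii) we verify (P1). If cofinalities are preserved, then $\delta$ is regular in $W$. So there is $\gamma<\delta$ of cofinality $\omega$ such that $\Phi$ maps ${}^{\omega>}\gamma$ into $\gamma$. Let $\eta\in V$ be cofinal in $\gamma$. If the forcing is proper, then the countable subsets of $\delta$ from $V$ form a stationary set in $W$. One of them is closed under $s\mapsto\Phi(s)+1$, and we let $\eta\in V$ enumerate it.
\end{proof}

\section{Extension to large rings}

So far we have not used (M4). It allows the scalars of a large ring to replace the protection of $\delta$. Call the pair $(R,\lambda)$ \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(a)] $R$ is a domain or noetherian.
\item[(b)] $|R|\le\lambda$, and $R$ is reduced, that is, it has no non-zero nilpotent elements.
\item[(c)] $|R|\le\lambda$, and $\min\{\lambda,2^\delta\}\le\delta^{+\omega}$ for every $\omega$-Erd\H{o}s cardinal $\delta\le\lambda$.
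\end{enumerate}
Under GCH every pair with $|R|\le\lambda$ is admissible. In ZFC this is true for $|R|\le\lambda\le\kappa(\omega)^{+\omega}$.

\begin{theorem}\label{large}
If $(R,\lambda)$ is admissible and $\lambda<\kappa(R)$, then $\bF$ is absolutely rigid. If moreover $R$ is a domain with quotient field $Q$, then every homomorphism $\bF\to Q\otimes\bF$ in every generic extension is scalar.
\end{theorem}

Suppose not. Take $m,\delta,f,\alpha$ as in Lemma \ref{erdos}, with $K=R$ or $K=Q$, and put $r=m(f)\ne0$. Since $\delta\le\lambda<\kappa(R)$, we have $\delta\le\mu(R)$. That is,
\begin{equation}\label{big}
\text{every non-zero ideal of $R$ has size at least $\delta$.}
\end{equation}
We need three lemmas. The first suffices for (a) and (b), and the other two are used for (c).

\begin{lemma}\label{small}
If a live map $g\supseteq f$ fixes an ideal $\fp\supseteq\Ann m(g)$, then $|R/\fp|<\delta$.
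\end{lemma}

\begin{proof}
Otherwise let $u:\delta\to R$ be the least map which is injective modulo $\fp$. Then $g$ fixes $u$ and sends $u(\alpha)$ to $u(f(\alpha))$. By (M4) these two elements are congruent modulo $\fp$, although $f(\alpha)\ne\alpha$.
\end{proof}

\begin{lemma}\label{nil}
Let $S\ne0$ be a commutative ring with $\mu(S)\ge\delta$. Then there are $\delta$ sequences in ${}^\omega S$ such that the entries of the difference of any two of them generate an ideal which is not nilpotent.
\end{lemma}

\begin{proof}
Otherwise a maximal family of this kind has size $<\delta$. Let $T$ be the set of its entries, so $|T|<\delta$. By maximality, for every countable $X\subseteq S$ there is $t_X:X\to T$ such that the ideal $J_X$ generated by all $x-t_X(x)$ is nilpotent. We can arrange $J_X^n=0$ with one $n$ for all $X$. Otherwise the union of counterexamples for all $n$ would admit no map $t_X$.

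Let $\mathcal U$ be an ultrafilter on the finite subsets of $S$ which contains $\{X:a\in X\}$ for every $a\in S$. For $\bar a\in S^k$ let $\mathcal U(\bar a)$ be its image on $T^k$ under $X\mapsto(t_X(a_i))_{i<k}$. We choose $a_k^0,a_k^1\in S$ for $k<n$ such that $\prod_{i\le k}(a_i^0-a_i^1)\ne0$ and
\[
\mathcal U(\bar a,a_k^0)=\mathcal U(\bar a,a_k^1)\quad\text{for all }\bar a\in P_k:=\prod_{i<k}\{a_i^0,a_i^1\}.
\]
This is possible because the annihilator of the preceding product has index $\ge\delta$, while there are fewer than $\delta$ ultrafilters on $T^{k+1}$.

We claim that for $k\le n$ and $\bar a\in P_k$,
\[
\prod_{i<k}(a_i-t_i)\prod_{k\le i<n}(a_i^0-a_i^1)=0\quad\text{for $\mathcal U(\bar a)$-almost all }\bar t\in T^k.
\]
For $k=n$ this follows from $J_X^n=0$. To pass from $k+1$ to $k$, subtract the equations for $(\bar a,a_k^0)$ and $(\bar a,a_k^1)$. They hold almost everywhere for the same ultrafilter, and this ultrafilter projects to $\mathcal U(\bar a)$. The case $k=0$ contradicts the choice of the $a_i^0,a_i^1$.
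\end{proof}

A \emph{splitting} of a live map $g$ is a finite family of live extensions whose weights add up to $m(g)$. Splittings are supplied by (M2), and their members can be split again. As for elementary embeddings, call $d\in A$ \emph{covered} if every live $g\supseteq f$ has a splitting $(g_i)$ with sets $x_i\in\dom g_i$ such that $|x_i|<\delta$ and $d\in g_i(x_i)$.

\begin{lemma}\label{cover}
If $\min\{\lambda,2^\delta\}\le\delta^{+\omega}$, then every $d\in A$ with $d\subseteq\delta\times\delta\times\delta$ is covered.
\end{lemma}

\begin{proof}
We first show by induction on $n$ that every $\gamma\in A\cap\delta^{+n}$ is covered. For $n=0$ split $g$ by the live images of $x=\gamma+1$.

For $\gamma<\delta^{+(n+1)}$ choose a surjection $e:\delta^{+n}\to\gamma+1$ in $A$, and split $g$ into the live maps $g[e\mapsto e']$. Each $e'$ maps $\delta^{+n}$ onto an ordinal $\ge\gamma+1$. So $\gamma=e'(\gamma')$ for some $\gamma'\in A\cap\delta^{+n}$. By induction split $g[e\mapsto e']$ so that $\gamma'\in g_i(x_i)$. Then $\gamma\in g_i(e[x_i])$, as required.

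By hypothesis $d=h(\gamma)$ for some $\gamma\in A\cap\delta^{+\omega}$ and some function $h$ definable from $\delta$. If $2^\delta\le\delta^{+\omega}$, use the least enumeration of all subsets of $\delta\times\delta\times\delta$. If $\lambda\le\delta^{+\omega}$, use the definition of $A$. Now $\gamma\in g_i(x_i)$ implies $d\in g_i(h[x_i])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
\emph{Case {\rm(a)}.} If $R$ is a domain, then $\Ann r=0$, and Lemma \ref{small} with $\fp=0$ contradicts \eqref{big}. If $R$ is noetherian, then $\Ann r$ lies in an associated prime $\fp=\Ann a$. There are only finitely many associated primes, so $\fp$ is definable using $\lhd$. Lemma \ref{small} gives $|Ra|=|R/\fp|<\delta$, again contrary to \eqref{big}.

\emph{Case {\rm(b)}.} Here $R\subseteq A$. Call an ideal $I$ \emph{good} if it is the intersection of a $\delta$-sequence of primes and every non-zero ideal of $R/I$ has size $\ge\delta$.

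Every $a\ne0$ lies outside some good ideal. Indeed, by \eqref{big} we can close off in $\omega$ steps to a subring $S\ni a$ with $|Sb|=\delta$ for all $0\ne b\in S$. Let $I$ be an ideal of $R$ maximal with $I\cap S=0$. As $S$ is reduced, $I$ is a radical ideal. For each $0\ne b\in S$ choose a prime containing $I$ but not $b$. By maximality these primes intersect in $I$. Every ideal properly containing $I$ contains some $Sb\ne0$, so $I$ is good.

For good $I$ let $(\fp^I_\xi)_{\xi<\delta}$ be the least sequence of primes with intersection $I$. For $0\ne x\in R$ let $(I(x),\xi(x))$ be the lexicographically least pair $(I,\xi)$ with $x\notin\fp_\xi^I$, and call this prime $\fp(x)$. These objects are definable from $x$ and $\delta$.

Put $I=I(r)$ and let $x\in Rr\setminus I$. Then $I(x)=I$ and $r\notin\fp(x)$. By (M2) there is $g=f[x\mapsto y]$ with $m(g)\notin\fp(x)$. Hence $\Ann m(g)\subseteq\fp(x)$, and (M4) gives $y\notin\fp(x)$. Thus $(I(y),\xi(y))\le(I(x),\xi(x))$. Since $g$ cannot decrease the ordinal position of this pair, equality holds. So $g$ fixes $\xi(x)$ and $\fp(x)$. By \eqref{moves} and Lemma \ref{small} we get $\xi(x)<\alpha$ and $|R/\fp(x)|<\delta$.

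The non-zero ideal $(Rr+I)/I$ embeds into the product of these at most $|\alpha|$ rings $R/\fp(x)$. As $\delta$ is inaccessible, it has size $<\delta$. This contradicts the fact that $I$ is good.

\emph{Case {\rm(c)}.} Again $R\subseteq A$. Apply Lemma \ref{nil} to $R/\Ann r\cong Rr$. We obtain $u:\delta\to{}^\omega R$ such that for $\xi<\eta<\delta$ the entries of $u(\xi)-u(\eta)$ generate an ideal $J_{\xi\eta}$ no power of which annihilates $r$.

Consider the families of ideals which contain $\Ann r$, are closed under finite sums and subideals, and contain no power of $J_{\xi\eta}$. Let $\fP_{\xi\eta}$ be a maximal one. If $I_1,I_2\notin\fP_{\xi\eta}$, then for some $P\in\fP_{\xi\eta}$ both $I_1+P$ and $I_2+P$ contain powers of $J_{\xi\eta}$. Therefore
\begin{equation}\label{prime}
I_1,I_2\notin\fP_{\xi\eta}\ \Longrightarrow\ I_1I_2\notin\fP_{\xi\eta}.
\end{equation}
For $v,v'\in{}^\omega R$ write $v\equiv_{\xi\eta}v'$ if the entries of $v-v'$ generate an ideal in $\fP_{\xi\eta}$. This is an equivalence relation, and $u(\xi)\not\equiv_{\xi\eta}u(\eta)$. Since $r\in A$, we may take $u$ and the family $(\fP_{\xi\eta})$ in $A$.

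For each live image $u'$ of $u$ over $f$, the set
\[
d_{u'}=\{(\zeta,\xi,\eta):\ \zeta<\delta,\ \xi<\eta<\delta,\ u'(\zeta)\equiv_{\xi\eta}u(\xi)\}
\]
belongs to $A$. Split $f$ into the maps $f[u\mapsto u']$ and apply Lemma \ref{cover} to each. This gives a splitting $(g_i)$ of $f$ and sets $x_i$ of size $<\delta$ with $d_{g_i(u)}\in g_i(x_i)$.

Choose a strong limit cardinal $\beta<\delta$ above $\alpha$ and all $|x_i|$. By counting, there are $\xi<\eta<(2^\beta)^+$ such that for all $i$
\begin{equation}\label{same}
\forall d\in x_i\ \ \forall\sigma,\tau<\beta\ \ \bigl((\xi,\sigma,\tau)\in d\iff(\eta,\sigma,\tau)\in d\bigr).
\end{equation}

Let $\fP=\fP_{\xi\eta}$. The product of the annihilators of finitely many elements annihilates their sum. So by \eqref{prime}, if $\Ann m(g)\in\fP$, then some member of any splitting of $g$ has the same property. Starting from $f$, we find $i$ and a live $g\supseteq g_i$, defined at $\beta,\xi,\eta$, with $\Ann m(g)\in\fP$. Put $u'=g(u)$. Applying (M4) to the entries of $u(\xi)$ and $u(\eta)$ yields
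\[
u'(g(\xi))\equiv_{\xi\eta}u(\xi),\qquad u'(g(\eta))\equiv_{\xi\eta}u(\eta).
\]
Thus $(g(\xi),\xi,\eta)\in d_{u'}$ and $(g(\eta),\xi,\eta)\notin d_{u'}$. But $d_{u'}\in g(x_i)$. Moreover $\xi,\eta<g(\beta)$, because $g(\beta)$ is a strong limit cardinal above $\beta$ by \eqref{moves}. This contradicts the image of \eqref{same} under the elementary map $g$.
\end{proof}

\section{Extension to fully rigid systems}

A family $(\bX_U)_{U\subseteq\lambda}$ is \emph{fully rigid} if $\Hom(\bX_U,\bX_{U'})$ is $R$ for $U\subseteq U'$ and $0$ otherwise. We pass to such families as in \cite{GS}. Let $\bF_U$ be $\bF$ with the additional distinguished submodule
\[
F_U=\Bigl(\bigoplus_{\xi\in U}Re_\xi\Bigr)\oplus0.
\]
It is again free. A homomorphism $\bF_U\to\bF_{U'}$ is an endomorphism of $\bF$, and a non-zero scalar maps $F_U$ into $F_{U'}$ exactly when $U\subseteq U'$. So Theorems \ref{main} and \ref{large} give the following.

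\begin{theorem}\label{fully}
For all $R$ and $\lambda$, the family $(\bF_U)_{U\subseteq\lambda}$ of free $R_\omega$-modules of rank $\lambda$ is fully rigid in every extension allowed in Theorem \ref{main}. If $(R,\lambda)$ is admissible and $\lambda<\kappa(R)$, it is fully rigid in every generic extension.
\end{theorem}

Together with Theorem \ref{nonscalar}(i), this determines the bound.

\begin{corollary}\label{exact}
For an admissible pair $(R,\lambda)$ the following are equivalent.
\begin{enumerate}
\item Some family of free $R_\omega$-modules of rank $\lambda$, indexed by the subsets of $\lambda$, is fully rigid in every generic extension.
\item There is an absolutely rigid free $R_\omega$-module of rank $\lambda$.
\item Some free $R_\omega$-module of rank $\lambda$ is rigid in every generic extension without new reals.
\item $\lambda<\kappa(R)$.
\end{enumerate}
\end{corollary}

Below $|R|$ the possible ranks need not form an interval, even for reduced rings.

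\begin{example}\label{gap}
Suppose that $\kappa=\kappa(\omega)$ exists. Let $R$ be a $\kappa^+$-saturated atomless Boolean algebra of size $2^\kappa$, viewed as a ring. Then $\mu(R)>\kappa$, so $2^\kappa<\kappa(R)$. Thus absolutely rigid free $R_\omega$-modules exist in rank $2^\kappa$ and in all infinite ranks below $\kappa$.

There is none of rank $\kappa$. Let $\bX$ be free of rank $\kappa$, with a fixed basis. Each $X_n$ is a summand of $X$, so it has at most $\kappa$ generators. Their coordinates generate a subring $S$ of size $\le\kappa$. By saturation some $r\ne0$ lies below all members of an ultrafilter of $S$. Then $Sr=\{0,r\}$, and the summand $r\bX$ has the form $Rr\otimes_{\mathbb F_2}\mathbf Y$ for an $(\mathbb F_2)_\omega$-module $\mathbf Y$ of dimension $\kappa$. By Theorem \ref{nonscalar}, $\mathbf Y$ acquires a non-scalar endomorphism, and hence so does $\bX$.
\end{example}

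\section{Passing to $R$-modules}

We finally replace the distinguished submodules by divisibility conditions. The method is that of \cite[Section 5]{GS}, but localization allows us to do without comaximal primes.

\begin{corollary}\label{modules}
Let $R$ be a noetherian domain with infinitely many prime ideals, and let $\lambda$ be infinite. There is a family $(M_U)_{U\subseteq\lambda}$ of torsion-free $R$-modules of rank $\lambda$ which is fully rigid in every extension allowed in Theorem \ref{main}. If $\lambda<\kappa(R)$, it is fully rigid in every generic extension. If $\lambda\ge\kappa(R)$, no $R$-module of size $\lambda$ is absolutely rigid.
\end{corollary}

\begin{proof}
The last assertion follows from Theorem \ref{nonscalar}, as $|R|=\mu(R)<\kappa(R)$.

By the principal ideal theorem and prime avoidance, $R$ has infinitely many primes of height one. A non-zero element lies in only finitely many of them. So we can recursively choose primes $\fp_n$ of height one and elements $0\ne t_n\in\fp_n$ such that $t_n\notin\fp_k$ for $k\ne n$.

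List the distinguished submodules of $\bF_U$ as $F_n^U$ ($n<\omega$), where only $F_0^U=F_U$ depends on $U$. Let $Q$ be the quotient field of $R$, and put
\[
N_U=F+\sum_{n<\omega}R[1/t_n]\,F_n^U\subseteq Q\otimes F.
\]
Since $R_{\fp_n}[1/t_n]=Q$, we have
\begin{equation}\label{loc}
(N_U)_{\fp_n}=F_{\fp_n}+QF_n^U.
\end{equation}
As $F/F_n^U$ is free, the maximal divisible submodule of \eqref{loc} is $QF_n^U$.

Let $e=(e_0,e_1+e_2)\in F$. Each of our operators maps $e_0$ to a multiple of a single basis element. So for every $n$ there is a linear form $F\to R$ which vanishes on $F_n^\lambda$ and maps $e$ to $1$. By \eqref{loc} the module $L=(N_\lambda\cap Qe)/Re$ therefore vanishes at every $\fp_n$.

Choose a submodule $M\subseteq N_\lambda$ maximal with $M\cap Qe=Re$. Then $N_\lambda/M$ is an essential extension of $L$, so it has the same associated primes. Hence it also vanishes at every $\fp_n$. Define $M_U=M\cap N_U$. Then
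\[
(M_U)_{\fp_n}=(N_U)_{\fp_n},\qquad M_U\cap Qe=Re,
\]
and $M_U\subseteq M_{U'}$ for $U\subseteq U'$. In particular $M_U$ has rank $\lambda$.

Let $\varphi:M_U\to M_{U'}$ be a homomorphism in one of the extensions under consideration. It extends to $Q\otimes F$ and respects the localizations \eqref{loc}, hence their maximal divisible submodules. So it maps $QF_n^U$ into $QF_n^{U'}$ for all $n$. By Theorem \ref{main} with $K=Q$, or by Theorem \ref{large}, it is multiplication by some $q\in Q$. From $qe\in M_{U'}$ we get $q\in R$. The case $n=0$ gives $q=0$ unless $U\subseteq U'$.
\end{proof}

For $R=\mathbb Z$ we obtain, in every infinite cardinality $\lambda$, a torsion-free abelian group whose endomorphism ring remains $\mathbb Z$ under every cofinality preserving forcing and every proper forcing. If $\lambda$ is not $\omega$-Erd\H{o}s, the same holds under every cardinal preserving forcing. The group is indecomposable in all these extensions.

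\begin{thebibliography}{99}

\bibitem{ABGL} J. P. Aguilera, J. Bagaria, G. Goldberg and P. L\"ucke, Large cardinals beyond HOD, preprint, 2025.

\bibitem{AD} A. Andretta and V. Dimonte, The iterability hierarchy above I3, Arch. Math. Logic {\bf 58} (2019), 77--97; arXiv:1712.03877.

\bibitem{Ba} J. E. Baumgartner, Ineffability properties of cardinals II, in: Logic, Foundations of Mathematics and Computability Theory (Reidel, 1977), 87--106.

\bibitem{B} S. Brenner, Endomorphism algebras of vector spaces with distinguished sets of subspaces, J. Algebra {\bf 6} (1967), 100--114.

\bibitem{C} A. L. S. Corner, Endomorphism algebras of large modules with distinguished submodules, J. Algebra {\bf 11} (1969), 155--185.

\bibitem{ES} P. C. Eklof and S. Shelah, Absolutely rigid systems and absolutely indecomposable groups, in: Abelian Groups and Modules (Birkh\"auser, 1999), 257--268.

\bibitem{FG} L. Fuchs and R. G\"obel, Modules with absolute endomorphism rings, Israel J. Math. {\bf 167} (2008), 91--109.

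\bibitem{GP} R. G\"obel and A. J. Prze\'zdziecki, An axiomatic construction of an almost full embedding of the category of graphs into the category of $R$-objects, arXiv:1305.3458.

\bibitem{GS} R. G\"obel and S. Shelah, Absolutely indecomposable modules, Proc. Amer. Math. Soc. {\bf 135} (2007), 1641--1649.

\bibitem{J} T. Jech, {\sl Set Theory}, third edition, Springer, 2003.

\bibitem{M} D. A. Martin, Infinite games, in: Proceedings of the International Congress of Mathematicians (Helsinki, 1978), 269--273.

\bibitem{Nad} M. Nadel, Scott heights of abelian groups, J. Symbolic Logic {\bf 59} (1994), 1351--1359.

\bibitem{Nam} K. Namba, Independence proof of $(\omega,\omega_\alpha)$-distributive law in complete Boolean algebras, Comment. Math. Univ. St. Pauli {\bf 19} (1971), 1--12.

\bibitem{PS} G. Paolini and S. Shelah, On the existence of uncountable Hopfian and co-Hopfian abelian groups, arXiv:2107.11290.

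\bibitem{S74} S. Shelah, Infinite abelian groups, Whitehead problem and some constructions, Israel J. Math. {\bf 18} (1974), 243--256.

\bibitem{S82} S. Shelah, Better quasi-orders for uncountable cardinals, Israel J. Math. {\bf 42} (1982), 177--226.

\bibitem{Si} J. H. Silver, A large cardinal in the constructible universe, Fund. Math. {\bf 69} (1970), 93--100.

\bibitem{VPH} P. Vop\v{e}nka, A. Pultr and Z. Hedrl\'{\i}n, A rigid relation exists on any set, Comment. Math. Univ. Carolinae {\bf 6} (1965), 149--155.

\bibitem{W} T. M. Wilson, Weakly remarkable cardinals, Erd\H{o}s cardinals, and the generic Vop\v{e}nka principle, arXiv:1807.02207.

\end{thebibliography}
\end{document}
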